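\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}{\overline{\psi}}
\newcommand{\ia}{\overline{\alpha}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{\sc The Scope of Multivariate Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bedard, Goeree, and Sun (2023) use multivariate majorization to iron objectives of the form $q\alpha(x)-C(q)$. They ask whether the method extends to non-separable objectives and multidimensional types. We show that with a single decision it extends to every upper semicontinuous objective, concave or not, on any preordered type space. When agents receive different allocations we find the exact limit of the method: all payoffs can be ironed agent by agent if and only if the cost function, feasibility constraints included, is submodular after reversing some coordinates. Any other cost function admits a counterexample with independent uniform types and at most twelve type profiles. For finite costs on finite allocation sets, the same condition separates polynomial-time problems from NP-hard ones.
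\end{abstract}

\section{Introduction}

We study a principal who screens several agents whose private information is relevant to one another. Ex post incentive compatibility requires the decision to be monotone in each agent's report. Bedard, Goeree, and Sun (2023), henceforth BGS, analyze the resulting problem
\begin{equation}\label{bgs}
\max_{q\ \text{non-decreasing}}\ \E\bigl[q(x)\alpha(x)-C(q(x))\bigr],
\end{equation}
where $x$ is a profile of independent one-dimensional types and $C$ is convex. Their main theorem (Theorem 2) replaces $\alpha$ by an ironed function $\ia$, after which \eqref{bgs} can be solved pointwise. Among the functions that majorize $\alpha$, the function $\ia$ minimizes a strictly convex criterion, and the choice of criterion is immaterial. It is monotone and minimal, and it averages $\alpha$ over its own level sets. BGS leave open whether the method survives when the objective is non-separable or types are multidimensional.

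Non-separable objectives are common, and they are often not concave, since information rents are subtracted from surplus. Ironing the marginal payoff at each level of $q$ can then give the wrong answer, even with two types. Theorem \ref{thm:iron} shows that the properties just listed all hold if one irons across types and decision levels together. For a single decision it needs no separability, concavity, smoothness, or independence. Types may lie in any preordered space.

Our main result concerns a principal who chooses one allocation for each agent:
\begin{equation}\label{many}
V=\sup_{q_1,\ldots,q_K\ \text{monotone}}\ \E\Bigl[\sum_k\Phi_k(x,q_k(x))-C(q(x))\Bigr].
\end{equation}
Here $q_k$ must be monotone in agent $k$'s own type, and $C=\infty$ marks infeasible allocations. BGS solve one such problem, with access rights, by ironing each agent's payoff in that agent's coordinate. Theorem \ref{thm:main} shows that this can be done for all payoffs \emph{if and only if} $C$ is submodular after some coordinates are reversed. Necessity rests on a geometric fact: whenever the condition fails, the failure is visible on just three allocations.

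\subsection{Related Literature}

Ironing is due to Mussa and Rosen (1978) and Myerson (1981). For one-dimensional types, Toikka (2011) treats non-separable concave objectives. Augias (2026) validates Toikka's construction under a condition between concavity and quasi-concavity, and Tokarski (2024) solves quasi-concave problems by truncation. We change the construction and need no shape restriction. Yang and Yang (2025) study multivariate monotone rules through their extreme points.

The function $\ia$ is the isotonic regression of $\alpha$; see Brunk (1965) and Barlow and Brunk (1972). The closest precursor of Theorem \ref{thm:iron} is Bach (2018), who minimizes submodular functions of finitely many ordered variables. After discretizing, he reduces non-convex isotonic problems to a least-squares problem over variables and levels. For finite type and decision sets, Theorems \ref{thm:iron} and \ref{thm:attain} are in substance consequences of Fujishige's (1980) minimum-norm base and Frank's (1982) separation theorem. What they add is an exact result for arbitrary type spaces and merely semicontinuous payoffs. Their proofs use the comparative statics of Topkis (1978) and the greedy construction of Edmonds (1970).

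The negative results we know of concern particular environments. For single-item auctions, Papadimitriou and Pierrakos (2011) show that optimal deterministic design is easy with two correlated bidders and NP-hard with three. Dobzinski, Fu, and Kleinberg (2011) show that random auctions are lotteries over deterministic ones with two bidders but not with three. They ask about other single-parameter settings, and Corollary \ref{cor:random} answers this for all settings with binary allocations. See Loiseau, Mauras, and Xu (2026) for auctions with interdependent values.

Our dichotomies resemble those for valued constraint satisfaction (Kolmogorov and \v{Z}ivn\'y, 2013; Kolmogorov, Thapper, and \v{Z}ivn\'y, 2015). There, constraints can be placed freely. Here the cost is incurred at every profile of a product space, and each agent's incentive constraints run along one axis. Nakashima et al.\ (2017) study reversals of real-valued submodular set functions, and one step of Lemma \ref{lem:three} adapts an argument of Baker and Pixley (1975).

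\subsection{Organization}

Section 2 irons general objectives. Section 3 determines when payoffs can be ironed agent by agent. Section 4 applies the results to multidimensional types, random mechanisms, and computation. Section 5 concludes, and Appendix A contains the proofs.

\section{Majorization and Ironing for General Objectives}

Type profiles $x$ are drawn from an arbitrary probability space $(X,\mathcal F,P)$. There are $K$ decisions. Decision $k$ lies in a compact set $Q_k$ with $\{0,1\}\subseteq Q_k\subseteq[0,1]$, and $Q=\prod_kQ_k$. For each $k$ a preorder $\le_k$ on $X$ is given. Let $\M_k$ consist of the measurable $q_k:X\to Q_k$ such that $x\le_kx'$ implies $q_k(x)\le q_k(x')$. The \emph{monotone rules} are the elements of $\M=\prod_k\M_k$. We write $\vee$ and $\wedge$ for coordinatewise maxima and minima, and $|q|=\sum_k|q_k|$.

A \emph{payoff} is a jointly measurable real function $\Pi(x,q)$ that is upper semicontinuous in $q$ and bounded in absolute value by an integrable function of $x$. It is \emph{supermodular} if $\Pi(x,q\vee r)+\Pi(x,q\wedge r)\ge\Pi(x,q)+\Pi(x,r)$, and \emph{submodular} if the opposite inequality holds. When $K=1$, as in \eqref{bgs}, every payoff is supermodular. In this section we normalize $\Pi(x,\zero)=0$ and consider
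\begin{equation}\label{one}
\max_{q\in\M}J(q),\qquad J(q)=\E\bigl[\Pi(x,q(x))\bigr].
\end{equation}

\subsection{Majorization Across Types and Levels}

Let $\Omega=X\times\{1,\ldots,K\}\times(0,1)$, and let $\mu$ be the product of $P$, counting measure, and Lebesgue measure. The point $(x,k,t)$ stands for the $t$-th unit of decision $k$ at profile $x$. A rule $q$ supplies the units
\[
[q]=\{(x,k,t):t<q_k(x)\}.
\]
A marginal payoff $g\in L^1(\mu)$ generates the payoff $\Pi_g(x,q)=\sum_k\int_0^{q_k}g(x,k,t)\,dt$.\footnote{We allow $g$ to be infinite on a null set. These integrals are set to zero on the null set of $x$ for which $g(x,\cdot,\cdot)$ is not integrable.}

\begin{definition}
A function $g\in L^1(\mu)$ \textbf{majorizes} $\Pi$, written $g\succ\Pi$, if $\int_{[q]}g\,d\mu\ge J(q)$ for all $q\in\M$, with equality for $q=\one$. It is \textbf{regular} if $g(x,k,t)$ is non-decreasing in $x$ for $\le_k$, non-increasing in $t$, and constant in $t$ on each component of $[0,1]\setminus Q_k$.
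\end{definition}

If $g$ is regular and $\lambda\in\R$, then $q_k(x)=\Leb\{t:g(x,k,t)>\lambda\}$ defines a monotone rule, and $[q]=\{g>\lambda\}$ up to a null set. Taking $\lambda=0$ shows that $\Pi_g$ can be maximized pointwise.

\subsection{The Ironed Objective}

\begin{theorem}\label{thm:iron}
Let $\Pi$ be a supermodular payoff; for $K=1$, any payoff. There is a regular $\ip\succ\Pi$ with the following properties.
\begin{itemize}
\item[1.] The monotone rules
\[
q^-_k(x)=\Leb\{t:\ip(x,k,t)>0\},\qquad q^+_k(x)=\Leb\{t:\ip(x,k,t)\ge0\}
\]
solve \eqref{one}, and every solution lies between them almost surely. The optimal value is $\E[\max_{q\in Q}\Pi_{\ip}(x,q)]$.
\item[2.] For every convex $\phi:\R\to\R$, the function $\ip$ solves
\begin{equation}\label{program}
\min_{g\,\succ\,\Pi}\int\phi(g)\,d\mu .
\end{equation}
It is the only solution, up to null sets, if $\phi$ is strictly convex and the minimum is finite.
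\item[3.] It is minimal: if $g$ is regular, $\ip\succ\Pi_g$, and $g\succ\Pi$, then $g=\ip$ almost everywhere.
\item[4.] If $\Pi=\Pi_\psi$ for some $\psi\in L^1(\mu)$, then $\ip$ is the conditional expectation of $\psi$ given $\ip$. If $\psi\in L^2(\mu)$, then $\ip$ is the regular function closest to $\psi$ in $L^2(\mu)$.
\end{itemize}
\end{theorem}

The minimum in \eqref{program} is always finite for $\phi(s)=\sqrt{1+s^2}$. One convex program therefore determines the solution of \eqref{one}, however irregular the payoff.

\begin{example}{\em
Let $K=1$ and $Q=\{0,\frac12,1\}$, with two equally likely types. Rows correspond to the low and high type, and columns to $t<\frac12$ and $t>\frac12$:
\[
\psi=\begin{pmatrix}2&-6\\-4&5\end{pmatrix},\qquad
\widehat\psi=\begin{pmatrix}-1&-6\\-1&5\end{pmatrix},\qquad
\ip=\begin{pmatrix}1&-6\\1&1\end{pmatrix}.
\]
Ironing each column of $\psi$ gives $\widehat\psi$. Pointwise maximization then yields the rule $(0,1)$, whose true value is $\frac14$. Theorem \ref{thm:iron} pools three entries and yields the optimal rule $(\frac12,1)$, with value $\frac34$.}\done
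\end{example}

\subsection{Separable and Concave Objectives}

Let $K=1$ and let $\alpha$ be integrable. For $Q=\{0,1\}$ and $\Pi=q\alpha(x)$, the function $\ip$ does not depend on $t$; call it $\ia(x)$. For functions of $x$ alone, $g\succ\Pi$ says that $\E[g1_U]\ge\E[\alpha1_U]$ for all measurable upper sets $U$, with equality for $U=X$. This is the majorization order of BGS, so $\ia$ is their ironed function.

\begin{corollary}\label{cor:sep}
Let $K=1$.
\begin{itemize}
\item[1.] For every $Q$ and every bounded lower semicontinuous $C$, the smallest maximizer of $q\ia(x)-C(q)$ over $Q$ solves \eqref{bgs}.
\item[2.] Let $Q=[0,1]$ and let $\Pi$ be concave and continuous in $q$, with right derivative $\psi$. Then $\ip(\cdot,t)$ is the ironed version of $\psi(\cdot,t)$ for almost every $t$. Hence subtracting a continuous convex cost $C$ from $\Pi$ subtracts $C'$ from $\ip$.
\end{itemize}
\end{corollary}

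The first part recovers the BGS solution, now for correlated types and non-convex costs.\footnote{BGS allow any $q\ge0$. Monotone rules on their type spaces are bounded and $\ia$ does not depend on the bound, so rescaling covers this case.} The second shows that for concave non-separable payoffs a single ironing still serves all convex costs.

\section{Ironing Agent by Agent}

We turn to problem \eqref{many}, in which decision $k$ is agent $k$'s allocation. Each $\Phi_k$ is a payoff on $X\times Q_k$. The cost $C:Q\to\R\cup\{\infty\}$ is lower semicontinuous and not identically infinite. The leading case is a \emph{grid}: $X=\prod_kX_k$ with each $X_k$ finite and totally ordered, and $x\le_kx'$ when $x_k\le x'_k$ and $x_{-k}=x'_{-k}$.

\begin{definition}
A payoff $\Psi_k$ \textbf{majorizes $\Phi_k$ in coordinate $k$}, written $\Psi_k\succ_k\Phi_k$, if $\E[\Psi_k(x,q_k(x))]\ge\E[\Phi_k(x,q_k(x))]$ for all $q_k\in\M_k$, with equality for the constant rules $0$ and $1$.
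\end{definition}

For linear payoffs on a grid this is the coordinatewise majorization of BGS. Replacing each payoff by a majorant and dropping the incentive constraints bounds $V$ from above. The best such bound is\footnote{The pointwise maximum is measurable for the completion of $P$.}
\begin{equation}\label{dual}
\overline V=\inf_{\Psi_k\,\succ_k\,\Phi_k}\ \E\Bigl[\max_{q\in Q}\Bigl(\sum_k\Psi_k(x,q_k)-C(q)\Bigr)\Bigr].
\end{equation}
Ironing is \emph{exact} if $\overline V=V$.

\subsection{Submodular Costs}

\begin{theorem}\label{thm:attain}
Let $C$ be submodular. Suppose that $C$ is real-valued and continuous, or that $X$ and $Q$ are finite. Then there are $\Psi_k\succ_k\Phi_k$ that attain the value $V$ in \eqref{dual}. Almost surely, the smallest and largest maximizers of $\sum_k\Psi_k(x,q_k)-C(q)$ coincide with the smallest and largest solutions of \eqref{many}.
\end{theorem}

In the proof, agent $k$'s ironed payoff is the $k$-th term of $\Pi_{\ip}$ plus a share of the cost. It may therefore depend on $C$. Without either hypothesis the infimum need not be attained.

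\begin{example}{\em
Let $Q=\{0,1\}^2$, with $C=0$ if $q_1=q_2$ and $C=\infty$ otherwise. Let $X=\{1,2,\ldots\}$ with all $P(n)>0$. The only non-trivial comparisons are $n\le_1n+1$ for odd $n$ and $n\le_2n+1$ for even $n$. Take $\Phi_1=\alpha q_1$ and $\Phi_2=0$, where $\sum_{j\le n}P(j)\alpha(j)=1/n$. Then $V=0$.

Suppose $\Psi_1,\Psi_2$ attain this value, and let $g_k=\Psi_k(\cdot,1)-\Psi_k(\cdot,0)$. Then $\E(g_1+g_2)^+=0=\E(g_1+g_2)$, so $g_1+g_2=0$. Majorization forces $g_1-\alpha$ to have mean zero on each of $\{1,2\},\{3,4\},\ldots$, and $g_2$ to have mean zero on each of $\{1\},\{2,3\},\ldots$. Summing up to an even $n$ gives $P(n)g_2(n)=-1/n$. So $g_2$ is not integrable, a contradiction.}\done
\end{example}

\subsection{A Necessary and Sufficient Condition}

To \emph{reverse} coordinate $k$ is to replace $q_k$ by $1-q_k$. If $\le_k$ is reversed as well, $V$ and $\overline V$ do not change.

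\begin{definition}
A cost function is \textbf{orientable} if it becomes submodular after reversing some (possibly empty) set of coordinates.
\end{definition}

\begin{theorem}\label{thm:main}
For any lower semicontinuous $C:Q\to\R\cup\{\infty\}$ that is not identically infinite, the following are equivalent.
\begin{itemize}
\item[1.] $C$ is orientable.
\item[2.] Ironing is exact for all type spaces, preorders, and payoffs.
\item[3.] Ironing is exact on all grids with at most twelve profiles, independent uniform types, and continuous payoffs.
\end{itemize}
When these hold, the supremum in \eqref{many} is attained.
\end{theorem}

Orientable costs include every concave function of $\sum_kq_k$ and every non-decreasing function of $\max_kq_k$. With two agents they also include every convex function of $q_1+q_2$, with or without a capacity constraint. With three agents, neither a strictly convex function of $\sum_kq_k$ nor the constraint $\sum_kq_k\le1$ is orientable. The theorem concerns all payoffs for a given cost. Special payoffs can still be ironed when the cost is not orientable, as in Myerson's auction with independent private values.

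Necessity comes from the next lemma. Call a set of allocations \emph{exposed} if it is the set of maximizers of $\sum_ku_k(q_k)-C(q)$ for some real functions $u_k$. Medians of three allocations are taken coordinate by coordinate.

\begin{lemma}\label{lem:three}
Let $C$ be a cost function on a product of finite subsets of $[0,1]$. Then $C$ is orientable if and only if every exposed set of three allocations contains its median.
\end{lemma}

A triple that omits its median has one of two forms. For each form we construct a counterexample that uses only those three allocations. This is why arbitrary feasibility constraints can be handled.

\section{Applications}

\subsection{Multidimensional Types}

Let buyer $k$ have a type $x_k$ of any dimension and utility $v_k(x)q_k-t_k$, where $v_k$ is bounded and $t_k$ is a transfer. Types may be correlated. Suppose that, given $x_{-k}$, the value $v_k$ ranges over a compact interval, on which it has distribution $F_k(\cdot|x_{-k})$ and positive density $f_k(\cdot|x_{-k})$. Define $x\le_kx'$ if $x=x'$, or if $x_{-k}=x'_{-k}$ and $v_k(x)<v_k(x')$. By Myerson's (1981) argument, applied for each $x_{-k}$, the ex post implementable rules are those in $\M_k$. The largest revenue consistent with ex post participation is $\E[\alpha_kq_k]$, where
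\[
\alpha_k(x)=v_k(x)-\frac{1-F_k(v_k(x)|x_{-k})}{f_k(v_k(x)|x_{-k})}.
\]
If all buyers consume the same quality, Corollary \ref{cor:sep} applies with $\alpha=\sum_k\alpha_k$ and the preorder generated by all the $\le_k$. With access rights, $q_k$ is quality times the probability of access. The cost is then $C_0(\max_kq_k)$, where $C_0$ is the cost of quality. Theorem \ref{thm:attain} applies for every continuous non-decreasing $C_0$, convex or not.

\subsection{Random Mechanisms}

Let $\emptyset\ne D\subseteq\{0,1\}^K$ list the sets of agents that can be served together. A map $p$ from a grid to the convex hull of $D$ is \emph{truthful in expectation} if each $p_k$ is non-decreasing in $x_k$. It is \emph{universally truthful} if it is an average of monotone $D$-valued rules.

\begin{corollary}\label{cor:random}
The two notions coincide on all grids if and only if $D$ becomes a sublattice after reversing some coordinates. If $D$ is downward closed and every agent can be served, this holds if and only if $D$ consists of the independent sets of a bipartite graph.
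\end{corollary}

\subsection{Computation}

Where ironing fails, one might hope for some other efficient method. There is none unless P${}={}$NP.

\begin{theorem}\label{thm:np}
Fix a finite $Q$ and a rational-valued $C$. Consider problem \eqref{many} on grids, with the joint distribution and the payoffs given as rational tables. It is solvable in polynomial time if $C$ is orientable, and it is NP-hard otherwise.
\end{theorem}

\section{Conclusion}

With one decision, multivariate ironing needs no restriction on the shape of the objective or the dimension of types. With one allocation per agent, it is exact for all payoffs precisely when the cost is orientable.

Our results require incentive compatibility to reduce to monotonicity. They do not cover the multi-good model of Rochet and Chon\'e (1998), where the constraint is cyclical monotonicity. Also, the hardness proof uses correlated types, although the counterexamples in Theorem \ref{thm:main} do not.

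\appendix
\section{Proofs}

We use two facts repeatedly. First, $\M$ is closed under countable suprema and infima, and Fatou's lemma gives
\begin{equation}\label{usc}
\limsup_nJ(q^n)\le J(q)\quad\text{whenever }q^n\to q\text{ almost surely.}
\end{equation}
Second, given $q^1,\ldots,q^n\in\M$, sorting the numbers $q^j_k(x)$ for each $(x,k)$ produces \emph{sorted rules} $r^1\ge\cdots\ge r^n$. Bubble sort achieves this by finitely many replacements of a pair of rules by their join and meet. Hence $r^j\in\M$, and $\sum_jJ(r^j)\ge\sum_jJ(q^j)$ for supermodular payoffs.

\pf{Theorem \ref{thm:iron}} For $\lambda\in\R$ let $J_\lambda(q)=J(q)-\lambda\E|q|$ and $W(\lambda)=\sup_\M J_\lambda$. The function $W$ is finite, convex, and Lipschitz.

\step{Step 1: a chain of solutions.} The deficit $d=W(\lambda)-J_\lambda$ is non-negative and submodular, so $d(q\vee r)\le d(q)+d(r)$. Choose $q^n$ with $d(q^n)\le2^{-n}$. By \eqref{usc}, $d(\sup_{j\ge n}q^j)\le2^{1-n}$, and so $\limsup_nq^n$ maximizes $J_\lambda$. If $q$ maximizes $J_\lambda$ and $r$ maximizes $J_{\lambda'}$ with $\lambda<\lambda'$, then
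\[
J_\lambda(q\vee r)+J_{\lambda'}(q\wedge r)\ge W(\lambda)+W(\lambda')+(\lambda'-\lambda)\E|(r-q)^+|,
\]
so $r\le q$ almost surely.

Fix a maximizer $r^s$ of $J_s$ for each rational $s$. Put $z^\lambda=\sup_{s>\lambda}r^s$ and $z^{\lambda-}=\inf_{s<\lambda}z^s$. Both are almost sure limits of maximizers for parameters tending to $\lambda$. By \eqref{usc} both maximize $J_\lambda$, and every maximizer lies between them almost surely. Define
\[
\ip(x,k,t)=\sup\{\lambda:z^\lambda_k(x)>t\}.
\]
Then $\{\ip>\lambda\}=[z^\lambda]$. Thus $\ip$ is measurable and has the monotonicity and constancy required for regularity. Also $q^-=z^0$ and $q^+=z^{0-}$.

\step{Step 2: integrals of $\ip$.} Since $-\E|z^\lambda|=-\mu(\ip>\lambda)$ is a subgradient of $W$ at $\lambda$,
\[
W(\lambda)-W(\lambda')=\int_\lambda^{\lambda'}\mu(\ip>s)\,ds .
\]
For $\lambda>0$ we have $0\le W(\lambda)=J(z^\lambda)-\lambda\E|z^\lambda|\le J(z^\lambda)$. As $J$ is bounded, $z^\lambda\downarrow\zero$ almost surely when $\lambda\to\infty$, and then $W(\lambda)\to0$ by \eqref{usc}. For $\lambda<0$ we have
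\[
J(\one)\le W(\lambda)+\lambda K=J(z^\lambda)+\lambda(K-\E|z^\lambda|)\le J(z^\lambda).
\]
In the same way, $z^\lambda\uparrow\one$ almost surely and $W(\lambda)+\lambda K\to J(\one)$ when $\lambda\to-\infty$. It follows that
\begin{equation}\label{call}
\int(\ip-\lambda)^+d\mu=W(\lambda),\qquad\int(\lambda-\ip)^+d\mu=W(\lambda)+\lambda K-J(\one).
\end{equation}
Hence $\ip$ is integrable, $\int\ip\,d\mu=J(\one)$, and
\begin{equation}\label{tight}
J(z^\lambda)=\int_{\{\ip>\lambda\}}\ip\,d\mu .
\end{equation}
Taking $\lambda=0$ in \eqref{call} completes the proof of part 1.

\step{Step 3: majorization.} Fix $q\in\M$. Let $h(\lambda)=J(q\wedge z^\lambda)$ and $D_\lambda=[q]\cap\{\ip>\lambda\}$. For $\lambda<\lambda'$ put $r=(q\wedge z^\lambda)\vee z^{\lambda'}$. Supermodularity and the optimality of $z^{\lambda'}$ give
\[
h(\lambda)-h(\lambda')\le J(r)-J(z^{\lambda'})\le\lambda'\mu(D_\lambda\setminus D_{\lambda'})\le\int_{D_\lambda\setminus D_{\lambda'}}(\ip+\lambda'-\lambda)\,d\mu .
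\]
Summing over ever finer partitions of $[-n,n]$ yields $h(-n)-h(n)\le\int_{D_{-n}\setminus D_n}\ip\,d\mu$. By supermodularity again,
\[
J(q)\le\int_{D_{-n}\setminus D_n}\ip\,d\mu+h(n)+J(q\vee z^{-n})-J(z^{-n}).
\]
By \eqref{usc}, $\limsup h(n)\le0$ and $\limsup J(q\vee z^{-n})\le J(\one)$. By \eqref{tight}, $J(z^{-n})\to J(\one)$. Therefore $J(q)\le\int_{[q]}\ip\,d\mu$, that is, $\ip\succ\Pi$.

\step{Step 4: parts 2--4.} If $g\succ\Pi$, then for every $\lambda$
\[
\int(g-\lambda)^+d\mu\ge\int_{[z^\lambda]}(g-\lambda)\,d\mu\ge W(\lambda)=\int(\ip-\lambda)^+d\mu ,
\]
and $g$ and $\ip$ have the same integral. This is the standard criterion for the convex order, so $\int\phi(g)\,d\mu\ge\int\phi(\ip)\,d\mu$ for all convex $\phi$. Uniqueness follows because the majorants form a convex set. We also obtain:
\begin{equation}\label{crit}
\text{if $g\succ\Pi$ and $\textstyle\int(g-\lambda)^+d\mu\le W(\lambda)$ for all $\lambda$, then $g=\ip$ a.e.}
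\end{equation}
Indeed, such a $g$ has the same distribution as $\ip$, so it solves \eqref{program} for $\phi(s)=\sqrt{1+s^2}$.

In part 3, $\{g>\lambda\}=[q]$ up to a null set for some $q\in\M$. So $\int(g-\lambda)^+d\mu\le\int_{[q]}(\ip-\lambda)\,d\mu\le W(\lambda)$, and \eqref{crit} applies.

In part 4, \eqref{tight} says that $\psi-\ip$ integrates to zero on every set $\{\ip>\lambda\}$, which is the first claim. If $\psi\in L^2$, it follows that $\ip\in L^2$ and $\int(\psi-\ip)\ip\,d\mu=0$. For regular $g\in L^2$ we have $\int_{\{g>\lambda\}}(\psi-\ip)\,d\mu\le0$ for all $\lambda$. Integrating over $\lambda$ and using $\int(\psi-\ip)\,d\mu=0$ gives $\int(\psi-\ip)g\,d\mu\le0$. These relations characterize the projection onto a convex cone.\done

\pf{Corollary \ref{cor:sep}} For $q\in\M$, integrating over the upper sets $\{q>t\}$ gives $\E[q\alpha]\le\E[q\ia]$. The smallest pointwise maximizer is a non-decreasing function of $\ia$. It therefore lies in $\M$, and it gives equality because $\ia=\E[\alpha|\ia]$. This proves part 1.

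For part 2, we first check that $\beta\le\alpha$ implies $\overline\beta\le\ia$ almost surely. Let $U=\{\ia>\lambda\}$ and $U'=\{\overline\beta>\lambda\}$. Since $U$ maximizes $\E[(\alpha-\lambda)1_U]$ among upper sets,
\[
\E[(\beta-\lambda)1_{U'\setminus U}]\le\E[(\alpha-\lambda)1_{U'\setminus U}]\le0 .
\]
So $U\cap U'$ is optimal for $\beta-\lambda$. As $U'$ is the smallest such set, $U'\subseteq U$ almost surely.

Let $a_t$ be the ironed version of $\psi(\cdot,t)$, and let $g(x,t)$ be the supremum of $a_s(x)$ over rational $s\in(t,1)$. For $s>t$ we have $a_s\le a_t$ almost surely, and $\E a_s=\E\psi(\cdot,s)\to\E a_t$ as $s\downarrow t$. Hence $g(\cdot,t)=a_t$ almost surely. Concavity makes $\psi$ integrable, and $\E|a_t|\le\E|\psi(\cdot,t)|$, so $g$ is integrable. It is regular by construction. By Fubini's theorem, $g\succ\Pi$ and
\[
\int(g-\lambda)^+d\mu=\int_{\{g>\lambda\}}(\psi-\lambda)\,d\mu\le W(\lambda).
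\]
Now \eqref{crit} gives $g=\ip$. The last claim holds because ironing commutes with adding a constant.\done

\pf{Theorem \ref{thm:attain}} Suppose first that $C$ is real-valued and continuous, with modulus of continuity $\omega$. Normalize $C(\zero)=0$ and $\Phi_k(x,0)=0$. Apply Theorem \ref{thm:iron} to $\Pi=\sum_k\Phi_k-C$, and let $G_k(x,t)=\int_0^t\ip(x,k,s)\,ds$. Let $\Gamma$ be the set of measurable cost shares $\gamma=(\gamma_k)$, with $\gamma_k:X\times Q_k\to\R$, that satisfy
\[
\gamma_k(x,0)=0,\qquad|\gamma_k(x,t)-\gamma_k(x,s)|\le\omega(|t-s|),\qquad\sum_k\gamma_k(x,q_k)\le C(q).
\]

\step{Step 1: for rules $r^1\ge\cdots\ge r^n$, some $\gamma\in\Gamma$ has $\sum_k\gamma_k(x,r^j_k(x))=C(r^j(x))$ for all $j$ and $x$.} Fix $x$. Connect $\zero,r^n(x),\ldots,r^1(x),\one$ by raising coordinates one at a time, in a fixed order. This gives a path $\zero=y^0\le\cdots\le y^m=\one$ whose $i$-th step moves only coordinate $k_i$. Set
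\[
\gamma_k(x,t)=\sum_{i:\,k_i=k}\Bigl[C\bigl((t\wedge y^i_k)\vee y^{i-1}_k,\ y^{i-1}_{-k}\bigr)-C(y^{i-1})\Bigr].
\]
This is measurable and vanishes at $t=0$. By submodularity,
\begin{align*}
\sum_k\gamma_k(x,q_k)&=\sum_i\bigl[C((q\wedge y^i)\vee y^{i-1})-C(y^{i-1})\bigr]\\
&\le\sum_i\bigl[C(q\wedge y^i)-C(q\wedge y^{i-1})\bigr]=C(q),
\end{align*}
with equality on the path. The increment of $\gamma_k$ over $[s,t]$ is a sum of increments of $C$ in coordinate $k$ over consecutive subintervals. By submodularity it lies between the increments of $C(\cdot,\one_{-k})$ and $C(\cdot,\zero_{-k})$ over $[s,t]$. So $\gamma\in\Gamma$.

\step{Step 2: choosing the shares.} For $q\in\M$ let
\[
\Delta_q(\gamma)=\sum_k\E\bigl[(G_k+\gamma_k-\Phi_k)(x,q_k(x))\bigr].
\]
Let $\nu_k$ be a discrete probability measure whose atoms are dense in $Q_k$, and view $\Gamma$ as a bounded convex subset of $\prod_kL^2(P\otimes\nu_k)$. A convergent sequence in $\Gamma$ has a subsequence that, for almost every $x$, converges at all atoms and hence uniformly in $t$. So $\Gamma$ is closed, and each affine map $\Delta_q$ is continuous on it. Consequently $\Gamma$ is weakly compact and each $\Delta_q$ is weakly continuous on $\Gamma$.

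Take $q^1,\ldots,q^n\in\M$, repetitions allowed, with sorted rules $r^j$. For the $\gamma$ of Step 1,
\[
\sum_j\Delta_{q^j}(\gamma)=\sum_j\Delta_{r^j}(\gamma)=\sum_j\Bigl[\int_{[r^j]}\ip\,d\mu-J(r^j)\Bigr]\ge0 .
\]
Thus no combination of the $\Delta_{q^j}$ with non-negative rational weights is negative throughout $\Gamma$. By compactness the same is true for real weights. The compact convex set $\{(\Delta_{q^j}(\gamma))_j:\gamma\in\Gamma\}$ therefore cannot be strictly separated from the non-negative orthant, so it meets the orthant. By the finite intersection property, some $\gamma\in\Gamma$ has $\Delta_q(\gamma)\ge0$ for all $q\in\M$.

\step{Step 3: the ironed payoffs.} Put $\Psi_k=G_k+\gamma_k$. Setting all coordinates of $q$ other than the $k$-th to zero gives $\E[\Psi_k(x,q_k)]\ge\E[\Phi_k(x,q_k)]$. For $q\in\{\one,q^-,q^+\}$ we have $J(q)=\int_{[q]}\ip\,d\mu$, so
\[
0\le\Delta_q(\gamma)=\E\Bigl[\sum_k\gamma_k(x,q_k(x))-C(q(x))\Bigr].
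\]
The integrand is non-positive and must vanish almost surely. In particular $\Delta_\one(\gamma)=0$, which gives $\Psi_k\succ_k\Phi_k$. Moreover $\sum_k\Psi_k-C\le\Pi_{\ip}$, with equality almost surely at $q^-(x)$ and $q^+(x)$. These are the smallest and largest maximizers of $\Pi_{\ip}(x,\cdot)$, and the claims follow.

\step{Step 4: finite $X$ and $Q$.} For any lower semicontinuous submodular $C$, let
\begin{equation}\label{approx}
C_n(q)=\min_{y\in Q}\bigl(C(y)+n|q-y|\bigr).
\end{equation}
These functions are continuous and increase to $C$. They are submodular because the minimand is submodular in $(q,y)$. If $X$ and $Q$ are finite and $n$ is large, then $C_n=C$ wherever $C$ is finite, and every solution for $C_n$ has finite $C$ almost surely. The two problems then have the same solutions. Since $C\ge C_n$, with equality almost surely at $q^\pm(x)$, the payoffs $\Psi_k$ constructed for $C_n$ also work for $C$.\done

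\pf{Lemma \ref{lem:three}} If $C$ is submodular, exposed sets are sublattices and so contain their medians. Reversals preserve medians. This proves one direction.

For the other direction we first study non-empty sets $D\subseteq\{0,1\}^I$, with $I$ finite. A \emph{face} of $D$ is the set of maximizers on $D$ of an affine function. A face of a face is a face. Call $D$ \emph{tame} if every three-point face contains its median. Write $D_H$ for the projection onto the coordinates in $H\subseteq I$. Note that any three distinct 0--1 vectors are affinely independent.

\step{Step 1: projections of tame sets are tame.} Let $T$ be a three-point face of $D_H$. Its preimage is a face of $D$. Take a linear function that is injective on $D$, and select its maximizer among the preimages of each point of $T$. Adding an affine function of the coordinates in $H$ makes the three selected points tie. They therefore form a face of $D$. That face contains its median, and so does $T$.

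\step{Step 2: a tame set contains every $m\in\{0,1\}^I$ such that $m_H\in D_H$ whenever $H$ has at most two elements.} Otherwise take a minimal $H$ with $m_H\notin D_H$; it has at least three elements. By minimality, $D_H$ contains every vector that differs from $m_H$ in exactly one coordinate. These vectors minimize the Hamming distance to $m_H$, which is affine. They are affinely independent, so any three of them form a face of $D_H$. Its median is $m_H$, contradicting Step 1.

\step{Step 3: a tame set with no constant coordinate contains two complementary vectors.} Join $i$ and $j$ if $D_{\{i,j\}}\ne\{0,1\}^2$. By Step 2, $D$ is the product of its projections onto the components of this graph. We may therefore assume that the graph is connected. We use induction on the size of $I$, the case of one coordinate being trivial.

Choose $n\in I$ whose removal leaves the graph connected, and let $D'=D_{I\setminus\{n\}}$. By induction, after complementing some coordinates, $\zero,\one\in D'$. Suppose they have no complementary extensions in $D$. After complementing coordinate $n$ if needed, their only extensions are $(\zero,0)$ and $(\one,0)$.

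For each joined pair in $I\setminus\{n\}$, suitably ordered, the inequality $y_i-y_j\le0$ holds on $D'$. Let $w\cdot y$ be the sum of these expressions. By connectedness it vanishes at $\zero$ and $\one$ and is negative elsewhere on $D'$. Perturb $w$ slightly, keeping $w\cdot\one=0$, so that it is also injective on $D'\setminus\{\zero,\one\}$. Let $y^*$ maximize $w\cdot y$ subject to $(y,1)\in D$. The function $(y,y_n)\mapsto w\cdot y-(w\cdot y^*)y_n$ has exactly three maximizers on $D$, namely $(\zero,0)$, $(\one,0)$, and $(y^*,1)$. Their median $(y^*,0)$ is not among them, a contradiction.

\step{Step 4: choosing the orientation.} Assume that every exposed triple contains its median. Let $A=\{C<\infty\}$ and let $A_k$ be its $k$-th projection. Encode $q\in\prod_kA_k$ by the bits $1\{q_k\ge t\}$, for all $k$ and all $t\in A_k\setminus\{\min A_k\}$. The encoding is injective and preserves joins, meets, and medians. Functions $\sum_ku_k(q_k)$ become the affine functions of the bits. No bit is constant on $A$.

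Every exposed set is tame, since its faces are exposed. The set $A$ is also tame. Indeed, a three-point face of $A$ is exposed by an affine function that equals $C$ on it, plus a large multiple of the function defining the face.

By Step 3, $\frac12\one$ lies in the convex hull of $A$. Minimize expected cost over lotteries on $A$ with mean $\frac12\one$. By linear programming duality, an optimal lottery is supported on an exposed set $F$. No bit is constant on $F$, so $F$ contains two complementary vectors. Each coordinate's code is a string of ones followed by zeros. So for each $k$, one of the two vectors has all these bits zero and the other has them all one. Reversing coordinate $k$ complements its bits. After suitable reversals we therefore have $\zero,\one\in F$.

\step{Step 5: submodularity.} Normalize $C(\zero)=0$. By Step 4, the polyhedron
\[
B=\{\beta:\beta\cdot\one=C(\one)\text{ and }\beta\cdot w\le C(w)\text{ for all }w\in A\}
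\]
is non-empty. Take $y,z\in A$. The function $\beta\cdot(y+z)$ is at most $C(y)+C(z)$ on $B$. Let $\beta$ maximize it, and put $F_\beta=\{w\in A:\beta\cdot w=C(w)\}$. This set is exposed and contains $\zero$ and $\one$. By Step 2, it consists of all 0--1 solutions of some system of inequalities $w_i\le w_j$.

By duality, $y+z$ is a non-negative combination of points of $F_\beta$ plus a real multiple of $\one$. It therefore satisfies this system. So do $y\wedge z$ and $y\vee z$, which arise by applying a non-decreasing function to each entry of $y+z$. Hence both lie in $F_\beta$, and
\[
C(y\wedge z)+C(y\vee z)=\beta\cdot(y+z)\le C(y)+C(z).
\]
The same inequality is trivial if $y$ or $z$ lies outside $A$.\done

\pf{Theorem \ref{thm:main}} Statement 2 clearly implies statement 3.

\step{Statement 1 implies statement 2.} We may assume that $C$ is submodular. Let $J^n$ be the objective of \eqref{many} with the cost $C_n$ of \eqref{approx}, and $J^\infty$ the objective with cost $C$. Let $q^n$ maximize $J^n$, and let $V_\infty$ be the decreasing limit of $J^n(q^n)$. Theorem \ref{thm:attain} and $C\ge C_n$ give $V\le\overline V\le V_\infty$. It suffices to find a rule with $J^\infty\ge V_\infty$.

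By the Banach--Saks theorem we may pass to a subsequence of the $q^n$ for which $e_n=\frac1n\sum_{j\le n}1_{[q^j]}$ converges in $L^2(\mu)$ to some $e$. We still have $J^m(q^j)\ge V_\infty$ for $j\ge m$. Let $n$ run through a sequence along which $e_n\to e$ almost everywhere. For $s\in(0,1)$, let $r^{n,s}$ be the $\lceil sn\rceil$-th sorted rule of $q^1,\ldots,q^n$. Then
\[
r^{n,s}_k(x)=\Leb\{t:e_n(x,k,t)\ge s\}.
\]
Put $r^s=\limsup_nr^{n,s}\in\M$. This is an almost sure limit whenever $\mu(e=s)=0$, hence for all but countably many $s$. By \eqref{usc}, Fatou's lemma, and the sorting inequality,
\[
\int_0^1J^m(r^s)\,ds\ge\limsup_n\int_0^1J^m(r^{n,s})\,ds\ge\limsup_n\frac1n\sum_{j\le n}J^m(q^j)\ge V_\infty .
\]
Monotone convergence in $m$ gives $\int_0^1J^\infty(r^s)\,ds\ge V_\infty$. So $J^\infty(r^s)\ge V_\infty$ for some $s$. This proves exactness and the existence of a solution.

\step{Statement 3 implies statement 1.} Suppose $C$ is not orientable. For each of the $2^K$ orientations choose a pair that violates submodularity. These pairs lie in a finite product $Q'=\prod_kQ'_k\subseteq Q$, on which $C$ is not orientable. Lemma \ref{lem:three} gives a triple $T=\{a,b,c\}$ that omits its median, a function $u=\sum_ku_k$, and $\delta>0$, with $u-C=0$ on $T$ and $u-C\le-\delta$ on $Q'\setminus T$. Set $u_k=-R$ outside $Q'_k$. For large $R$, the bound $u-C\le-\delta$ holds on all of $Q\setminus T$.

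No $y\in T$ is the median. So for each $y\in T$ there is an agent $k(y)$ whose allocation at $y$ is strictly above, or strictly below, that at both other points. After renaming and reversing, there are two cases.
\begin{itemize}
\item[I.] Some agent has three different allocations in $T$. Then we may assume $a_1<b_1<c_1$ and $a_2\le c_2<b_2$, with $k(a)=k(c)=1$ and $k(b)=2$.
\item[II.] No agent does. Then the agents $k(y)$ are distinct, and we may assume $a_1>b_1=c_1$, $b_2>a_2=c_2$, and $c_3>a_3=b_3$.
\end{itemize}

Give each remaining agent a single type. We will assign a set $S(x)\subseteq T$ to every profile and declare certain links. A \emph{$y$-link} joins two profiles that differ only in the type of agent $k(y)$. A rule \emph{breaks} it by choosing $y$ at exactly one end. For a monotone $T$-valued rule $q$, let $L(q)$ be the number of broken links plus the number of profiles with $q(x)\notin S(x)$.

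By monotonicity, a $y$-link contributes $1\{q(x)=y\}-1\{q(x')=y\}$ to $L(q)$, for an ordering $x,x'$ of its ends that does not depend on $q$. On $T$, the indicator of $y$ is a function of coordinate $k(y)$ alone. Substituting these expressions gives
\begin{equation}\label{loss}
L(q)=\sum_x\sum_k\ell_k(x,q_k(x))
\end{equation}
for functions $\ell_k$, which we take to vanish outside $Q'_k$.

In Case I the sets $S(x_1x_2)$ are
\[
\begin{array}{c|ccc}
&x_1=1&x_1=2&x_1=3\\\hline
x_2=1&\{a,b\}&\{a,c\}&\{b,c\}\\
x_2=2&\{b,c\}&\{b,c\}&\{b,c\}
\end{array}
\]
There is an $a$-link 11--21, there are $c$-links 21--31 and 12--32, and there are $b$-links 11--12 and 31--32. If $L(q)=0$, then
\[
q(11)=b\Leftrightarrow q(21)=c\Leftrightarrow q(31)=c\Leftrightarrow q(32)=c\Leftrightarrow q(12)=c\Leftrightarrow q(11)\ne b,
\]
which is impossible.

In Case II the sets are as follows, with columns indexed by $x_2x_3$:
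\[
\begin{array}{c|cccc}
&00&10&11&01\\\hline
x_1=1&\{a,b\}&\{a,b\}&\{a,c\}&\{c\}\\
x_1=2&\{a,c\}&\{a,c\}&\{a,c\}&\{c\}\\
x_1=3&\{a,c\}&\{a,b\}&\{a,b\}&\{b,c\}
\end{array}
\]
Within each of the first three columns, all profiles are joined by $a$-links. There are $b$-links $(1,00)$--$(1,10)$ and $(3,01)$--$(3,11)$, and $c$-links $(2,10)$--$(2,11)$ and $(3,00)$--$(3,01)$. Suppose $L(q)=0$. The $a$-links and the links in rows 1 and 2 force $a$ to be chosen at all or none of the profiles in the first three columns. But row 3 gives $q(3,00)=a\Leftrightarrow q(3,01)=b\Leftrightarrow q(3,11)=b$, a contradiction.

In both cases, then, $L\ge1$ for all monotone $T$-valued rules. Let $P$ be uniform and $\Phi_k=u_k-\varepsilon\ell_k$. Choose $\varepsilon>0$ so that $\varepsilon$ times the right side of \eqref{loss} never exceeds $\delta/2$ in absolute value. For large $R$ these payoffs are upper semicontinuous. A monotone rule earns at most $-\varepsilon/|X|$ if it is $T$-valued, and at most $-\delta/(2|X|)$ otherwise. Hence $V<0$.

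Now draw $\xi(x)$ uniformly from $S(x)$. At both ends of every $y$-link, $y$ has probability $\frac12$. So the right side of \eqref{loss} has expectation zero at $\xi$. The tables show that $\min_{y\in S(x)}y_k$ and $\max_{y\in S(x)}y_k$ are non-decreasing in $x_k$, and $\xi_k(x)$ is distributed as an equal mixture of these two rules. Thus any $\Psi_k\succ_k\Phi_k$ satisfy
\begin{align*}
\E\Bigl[\max_q\Bigl(\sum_k\Psi_k(x,q_k)-C(q)\Bigr)\Bigr]&\ge\E\Bigl[\sum_k\Psi_k(x,\xi_k)-C(\xi)\Bigr]\\
&\ge\E\Bigl[\sum_k\Phi_k(x,\xi_k)-C(\xi)\Bigr]=0 .
\end{align*}
Hence $\overline V\ge0>V$.

Finally, each $\Phi_k$ is a decreasing limit of continuous payoffs. The same lottery gives $\overline V\ge0$ for each approximation. Their constrained values decrease to $V$, because $\M$ is compact and the objectives are upper semicontinuous and decreasing. So the gap persists for continuous payoffs.\done

\pf{Corollary \ref{cor:random}} Let $C=0$ on $D$ and $C=\infty$ elsewhere. The stated condition is that $C$ be orientable. If it is, we may assume that $D$ is a sublattice. Among lotteries on $D$ with mean $p(x)$, take one that maximizes the expectation of $|y|^2$. It is supported on a chain, since moving weight from an incomparable pair to its join and meet would raise that expectation. Hence $(1\{p_k(x)>s\})_k\in D$ for every $s\in(0,1)$. These rules are monotone, and their average over $s$ is $p$.

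If $C$ is not orientable, let $p(x)$ be the mean of $\xi(x)$ in the preceding proof. It is truthful in expectation. Suppose it is the mean of a lottery over monotone $D$-valued rules. These rules are $T$-valued because $T$ is a face of $D$. By affine independence, the outcome at $x$ is distributed as $\xi(x)$. So $L$ has expectation zero, contradicting $L\ge1$.

For the last claim, a set that is a sublattice after reversals is tame. By Step 2 of the proof of Lemma \ref{lem:three}, it is determined by its projections onto pairs. Under the stated assumptions these can omit only $(1,1)$, so $D$ consists of the independent sets of a graph. Exactly one end of each edge must be reversed, so the graph is bipartite. Conversely, reversing one side of a bipartite graph turns each constraint into one of the form $y_i\le y_j$.\done

\pf{Theorem \ref{thm:np}} If $C$ is orientable, assume it is submodular and encode a rule by the set $\{(x,k,t):t\in Q_k,\ 0<t\le q_k(x)\}$. The codes of monotone rules are the closed sets of an explicit directed graph, and the objective is supermodular on them. A submodular function on such a family can be minimized in polynomial time (Schrijver, 2000).

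Otherwise take $T$, $u$, and $\delta$ as in the proof of Theorem \ref{thm:main}, with $u$ and $\delta$ rational. We reduce from maximum independent set in a graph on $\{1,\ldots,n\}$ without isolated vertices. Write edges as $e=ij$ with $i<j$. The distribution will be uniform on a set $Z$ of profiles. Only $Z$ matters, since a rule that is monotone on $Z$ extends to the grid one line at a time. Define $L$ on $Z$ as before.

In Case I, order $X_1$ as $1^-,\ldots,n^-$, then the edges, then $1^+,\ldots,n^+$. Order $X_2$ as the edges followed by the vertices. For each edge $e=ij$, put $(i^-,e)$, $(e,e)$, and $(j^+,e)$ in $Z$, with sets $\{a,b\}$, $\{a,c\}$, and $\{b,c\}$. For each vertex $i$, add $(i^-,i)$ and $(i^+,i)$, both with set $\{b,c\}$, joined by a $c$-link. Join all profiles in $Z$ with the same $x_1$ by $b$-links. Call $i$ \emph{selected} if $q(i^-,i)=b$.

If $L(q)=0$ and $i$ is selected, then $q(i^-,e)=b$ for $e=ij$. Monotonicity forces $q(e,e)=q(j^+,e)=c$, so $j$ is not selected. Conversely, take an independent set. Choose $b$ wherever $x_1=i^\pm$ with $i$ in the set. For $e=ij$ with $i$ outside the set, choose $a$ at $(i^-,e)$ and $(e,e)$. Choose $c$ elsewhere. This rule is monotone on $Z$, has $L=0$, and selects the given set.

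In Case II, let $X_1$ be the set of edges, $X_2=\{1,\ldots,n\}$, and $X_3=\{-n,\ldots,-1\}$. For each edge $e=ij$, put $(e,i,-i)$, $(e,j,-j)$, and $(e,j,-i)$ in $Z$, with sets $\{a,b\}$, $\{a,c\}$, and $\{b,c\}$. For each vertex $i$, join the profiles $(\cdot,i,-i)$ in $Z$ by $a$-links. Call $i$ \emph{selected} if $a$ is not chosen at the first of them.

If $L(q)=0$, selecting $i$ forces $b$ at $(e,j,-i)$, and selecting $j$ forces $c$ there. So the selected set is independent. These are the only restrictions on that profile, so every independent set is selected by some monotone rule with $L=0$.

In both cases, $(n+1)L$ minus the number of selected vertices has the form \eqref{loss}. Use it in place of $L$ to define the payoffs $u_k-\varepsilon\ell_k$. An inverse-polynomial $\varepsilon$ ensures that optimal rules are $T$-valued on $Z$. They then have $L=0$ and select a maximum independent set.\done

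\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.

Bach, F. (2018). Efficient algorithms for non-convex isotonic regression through submodular optimization. \emph{Advances in Neural Information Processing Systems} 31. arXiv:1707.09157.

Baker, K. A., and A. F. Pixley (1975). Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Mathematische Zeitschrift} 143.

Barlow, R. E., and H. D. Brunk (1972). The isotonic regression problem and its dual. \emph{Journal of the American Statistical Association} 67.

Bedard, N. C., J. K. Goeree, and N. Sun (2023). Multivariate majorization in principal--agents models. arXiv:2308.13804.

Brunk, H. D. (1965). Conditional expectation given a $\sigma$-lattice and applications. \emph{Annals of Mathematical Statistics} 36.

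Dobzinski, S., H. Fu, and R. Kleinberg (2011). Optimal auctions with correlated bidders are easy. \emph{Proceedings of STOC}. arXiv:1011.2413.

Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach.

Frank, A. (1982). An algorithm for submodular functions on graphs. \emph{Annals of Discrete Mathematics} 16.

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5.

Kolmogorov, V., J. Thapper, and S. \v{Z}ivn\'y (2015). The power of linear programming for general-valued CSPs. \emph{SIAM Journal on Computing} 44.

Kolmogorov, V., and S. \v{Z}ivn\'y (2013). The complexity of conservative valued CSPs. \emph{Journal of the ACM} 60.

Loiseau, P., S. Mauras, and M. Xu (2026). Complexity of auctions with interdependence. arXiv:2603.18668.

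Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18.

Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Nakashima, J., Y. Yamauchi, S. Kijima, and M. Yamashita (2017). Finding submodularity hidden in symmetric difference. arXiv:1712.08721.

Papadimitriou, C. H., and G. Pierrakos (2011). On optimal single-item auctions. \emph{Proceedings of STOC}.

Rochet, J.-C., and P. Chon\'e (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66.

Schrijver, A. (2000). A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{Journal of Combinatorial Theory, Series B} 80.

Toikka, J. (2011). Ironing without control. \emph{Journal of Economic Theory} 146.

Tokarski, F. (2024). Ironing without concavification. arXiv:2402.11881.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research} 26.

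Yang, F., and K. H. Yang (2025). Multidimensional monotonicity and economic applications. arXiv:2502.18876.

\endgroup
\end{document}
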